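\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mat}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Topology of weak $G$-bundles without curvature concentration: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal bundle of critical Sobolev class acquires a topological type from the Coulomb gauges of a connection. Sil proved that if the $n/2$-Yang--Mills energy densities of a sequence of connections are equiintegrable, then a subsequence of the Coulomb bundles converges and their topological type is eventually that of the limit. We give a short proof. One geometric series bounds the transition maps, pointwise convergence gives their strong convergence, and one formula gives the isomorphism with the limit. The only gauge-theoretic result quoted is Uhlenbeck's theorem for a smooth connection on a ball. The same formula shows that Sil's hypothesis of a common trivializing cover is unnecessary.
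\end{abstract}

\section{Introduction}
The following data are fixed once and for all:
\begin{itemize}
\item an integer $n\geq 3$, an integer $k\in\{1,2\}$ and the exponent $p=n/k$;
\item a compact Lie group $G$ with Lie algebra $\fg$, realized as a closed subgroup of some $O(N)$;
\item a closed connected Riemannian manifold $M$ of dimension $n$.
\end{itemize}
Since $kp=n$, a principal $G$-bundle $P$ over $M$ with $W^{k,p}$ transition maps need not be a topological bundle. A connection $A$ repairs this. In gauges where the local forms of $A$ are coclosed, the transition maps are continuous, and the isomorphism class $[P_A]_{W^{k,p}}$ of the resulting bundle does not depend on the gauges chosen. We call the pair $(P,A)$, written in such gauges, a \emph{Coulomb representative}. Our purpose is to give a simple proof of the main result of Sil \cite[Section 4.4]{Sil}. The notation is explained in Section \ref{sec:prelim}.

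\begin{theorem}[Stability of the topology]\label{thm:main}
Let $\frac n2<q<n$. For $\nu\geq1$, let $P^\nu$ be a $W^{k,p}$ bundle over $M$ with a $\cU^{k,p}$ connection $A^\nu$. Suppose that
\begin{itemize}
\item[(1)] the covers defining the $P^\nu$ have a common refinement $\{W_\alpha\}$;
\item[(2)] the functions $|F_{A^\nu}|^{n/2}$ are bounded in $L^1(M)$ and equiintegrable.
\end{itemize}
Then there are a finite good cover $\{U_i\}$, Coulomb representatives
$(\{U_i\},\{g^\nu_{ij}\},\{B^\nu_i\})$ of the pairs $(P^\nu,A^\nu)$, a $W^{k,p}\cap C^0$ bundle $P^\infty=(\{U_i\},\{g^\infty_{ij}\})$ and a Coulomb $\cU^{k,p}$ connection $A^\infty$ on $P^\infty$ such that, along a subsequence,
\begin{itemize}
\item[(i)] $B^\nu_i\rightharpoonup A^\infty_i$ in $W^{1,n/2}(U_i)$ and $F_{B^\nu_i}\rightharpoonup F_{A^\infty_i}$ in $L^{n/2}(U_i)$, for all $i$;
\item[(ii)] $g^\nu_{ij}\to g^\infty_{ij}$ in $W^{2,q}(U_i\cap U_j)$ and uniformly on $U_i\cap U_j$, for all $i,j$;
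\item[(iii)] $[P^\nu_{A^\nu}]_{W^{k,p}}=[P^\infty_{A^\infty}]_{W^{k,p}}=[P^\infty]_{C^0}$ for all large $\nu$.
\end{itemize}
\end{theorem}

Continuity of the transition maps between Coulomb gauges goes back to Taubes \cite{Taubes} for $n=4$ and to Rivi\`ere \cite{Riviere} in higher dimensions. H\"older continuity is due to Shevchishin \cite{Shevchishin}. For continuous bundles, Feehan \cite[Theorems 2.14 and 2.16]{Feehan} gives $W^{2,q}$ bounds and an isomorphism criterion, and Isobe \cite{Isobe} studies the topology of critical Sobolev bundles and of their weak limits. A Morrey space version of Theorem \ref{thm:main} appears in \cite{SilSuper}.

We keep the plan of \cite{Sil}, which descends from Uhlenbeck \cite{Uhlenbeck}: choose Coulomb gauges on a fixed cover, show that the transition maps converge uniformly, and conclude that the bundles are isomorphic. As in \cite{Shevchishin,Sil}, the second order equation for a transition map $g$ is treated as a small perturbation of Laplace's equation. The analysis becomes shorter because we keep using the \emph{first order} equation $dg=gB-Ag$ alongside it. Three parts of the earlier proof are eliminated.

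\begin{itemize}
\item \emph{The bootstrap.} In \cite{Sil}, one solves a Dirichlet problem and climbs from $W^{1,2}$ to $W^{2,q}$ through a chain of nested domains, tracking how the smallness constants scale. By the first order equation, however, the errors created by a cutoff lie in $L^n$ from the start. One cutoff and one geometric series on $M$ suffice, and the smallness constant does not depend on the domain.

\item \emph{The system for the differences.} In \cite{Sil}, one first proves regularity of the limit, then derives and estimates an inhomogeneous critical system for $g^\nu_{ij}-g^\infty_{ij}$. But the first order equation makes $\Delta g$ a polynomial in $g$, $A$ and $B$, with no derivatives. So the Laplacians converge almost everywhere, and the uniform bound turns this into convergence in norm.

\item \emph{The patching theorem.} The proof in \cite{Sil} ends by quoting \cite[Corollary 3.3]{Uhlenbeck}, which rests on an inductive extension over the cover, shrinking it at each stage. Instead, for uniformly close cocycles $g_{ij}$ and $h_{ij}$, we write down the isomorphism
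\[
\sigma_i=\Pi\Big(\sum_l\psi_l\,g_{il}h_{li}\Big).
\]
Here $\{\psi_l\}$ is a partition of unity and $\Pi$ is the nearest point projection onto $G$. Averaging and then projecting is an old device; compare the center of mass construction of Grove and Karcher \cite{GroveKarcher} and, for orthogonal cocycles, \cite{ScoccolaPerea}.
\end{itemize}

The last formula has two further uses. They are not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:extra}
\begin{itemize}
\item[(a)] Theorem \ref{thm:main} holds without hypothesis (1).
\item[(b)] The class $[P_A]_{W^{k,p}}$ does not depend on $A$. If $P$ is continuous, it equals $[P]_{C^0}$.
\end{itemize}
\end{theorem}

Part (a) settles a point left open in \cite[Section 4.4]{Sil}. For connections on one continuous bundle $P$, part (b) and Theorem \ref{thm:main} give $[P^\infty]_{C^0}=[P]_{C^0}$. This is \cite[Theorem 2]{Sil} without its Lorentz space assumption $d^*A^\nu\in L^{(n/2,1)}$. Part (b) is in line with \cite{Isobe,Shevchishin}, where a class is attached to the bundle alone, and its proof uses the mollification argument of Schoen--Uhlenbeck \cite{SchoenUhlenbeck} and Brezis--Nirenberg \cite{BrezisNirenberg}. It shows that the dependence on $A$ asserted in some remarks of \cite{Sil} does not occur.

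Section \ref{sec:prelim} fixes the notation and states the results we quote. Section \ref{sec:coulomb} contains the analysis. In Section \ref{sec:topology} we prove Theorem \ref{thm:main}, then Theorem \ref{thm:extra} and a flatness criterion. No result of \cite{Sil} is used.

\section{Preliminaries}\label{sec:prelim}
\subsection{Sobolev bundles and connections}
Let $\Mat$ be the space of real $N\times N$ matrices with the Hilbert--Schmidt norm. This norm is submultiplicative, and is invariant under left and right multiplication by $G$. We write $W^{k,p}(U;G)$ for the set of maps in $W^{k,p}(U;\Mat)$ with values in $G$ almost everywhere.

Bundles are defined over finite covers by small convex geodesic balls; these are good covers. We write $U_{ij}=U_i\cap U_j$. Each set of a refinement is relatively compact in a set of the original cover. As covers may always be refined, Sobolev regularity need only be checked locally.

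A $\fg$-valued $1$-form $A$ is of class $\cU^{1,n}$ if $A\in L^n$ and $dA\in L^{n/2}$. It is of class $\cU^{2,n/2}$ if $A\in W^{1,n/2}$.\footnote{This is the space used in \cite{Sil} for $k=2$, although the definition there prints the exponent as $p/2$.} By the Sobolev embedding $W^{1,n/2}\subset L^n$, the second class is contained in the first. The curvature is $F_A=dA+A\wedge A\in L^{n/2}$. By the product rule, the $G$-valued $W^{k,p}$ maps form a group, which acts on $\cU^{k,p}$ by $A^g=g^{-1}dg+g^{-1}Ag$, and $F_{A^g}=g^{-1}F_Ag$. The relation $B=A^g$ is equivalent to
\begin{equation}\label{eq:first}
dg=gB-Ag,
\end{equation}
and it implies
\begin{equation}\label{eq:pointwise}
|dg|\leq|A|+|B|.
\end{equation}

\begin{definition}
A \emph{$W^{k,p}$ bundle} $P=(\{U_i\},\{g_{ij}\})$ consists of a cover of $M$ and maps $g_{ij}\in W^{k,p}(U_{ij};G)$ with $g_{ii}=\one$ and $g_{ij}g_{jl}=g_{il}$ a.e.\ on triple intersections. A \emph{$\cU^{k,p}$ connection} $A$ on $P$ consists of forms $A_i\in\cU^{k,p}(U_i)$ with $A_j=A_i^{g_{ij}}$ on $U_{ij}$. It is \emph{Coulomb} if $d^*A_i=0$ for all $i$.

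Two bundles are \emph{$W^{k,p}$-equivalent} if, on a common refinement, their cocycles satisfy $h_{ij}=\rho_i^{-1}g_{ij}\rho_j$ for some $G$-valued $W^{k,p}$ maps $\rho_i$. Two pairs $(P,A)$ and $(Q,B)$ are \emph{equivalent} if moreover $B_i=A_i^{\rho_i}$. A \emph{Coulomb representative} of a pair is an equivalent pair whose connection is Coulomb.
\end{definition}

Continuous bundles and $C^0$-equivalence are defined in the same way, and $[P]_{C^0}$ is the $C^0$-equivalence class of $P$. The function $|F_A|$ is defined on all of $M$ and is the same for equivalent pairs. Equiintegrability in Theorem \ref{thm:main} means that $\sup_\nu\int_E|F_{A^\nu}|^{n/2}\to0$ as $\operatorname{vol}(E)\to0$.

\subsection{Classical tools}
Besides the Sobolev and Rellich theorems, the analysis uses three facts. The first is a consequence of Egorov's theorem and H\"older's inequality.
\begin{itemize}
\item[(E)] On a set of finite measure, a sequence that converges a.e.\ and is bounded in $L^r$, $1<r<\infty$, converges to the same limit weakly in $L^r$ and strongly in $L^s$ for $1\leq s<r$.
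\end{itemize}
The second is the $L^s$ theory of the Laplacian $\Delta=d^*d$ on functions on a closed manifold; see for instance \cite[Chapter 13]{Taylor}.
\begin{itemize}
\item[(L)] The operator $\cL=1+\Delta$ is injective on distributions on $M$, and is an isomorphism $W^{2,s}(M)\to L^s(M)$ for $1<s<\infty$.
\end{itemize}
We apply $\cL$ entrywise to $\Mat$-valued maps. By the Sobolev inequality, for $1<s<n$ there is $K_s=K_s(M,N)$ such that
\begin{equation}\label{eq:resolvent}
\|d\cL^{-1}f\|_{L^{ns/(n-s)}(M)}\leq K_s\|f\|_{L^s(M)}.
\end{equation}
The third is Uhlenbeck's local theorem \cite[Theorems 1.3 and 2.1]{Uhlenbeck}. For nearly Euclidean metrics, see \cite[Chapter 6]{Wehrheim}.

\begin{theorem}[Uhlenbeck]\label{thm:uhl}
There are $\varepsilon_0,C_0>0$ such that the following holds for every smooth metric on the closure of the unit ball $\Ball\subset\mathbb R^n$ that is sufficiently $C^1$-close to the Euclidean one. If $A$ is a smooth $\fg$-valued $1$-form on $\overline\Ball$ and $\|F_A\|_{L^{n/2}}<\varepsilon_0$, then there is $\rho\in W^{2,n/2}(\Ball;G)$ with
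\begin{equation}\label{eq:uhl}
d^*A^\rho=0,\qquad
\|A^\rho\|_{L^n}+\|\nabla A^\rho\|_{L^{n/2}}\leq C_0\|F_A\|_{L^{n/2}}.
\end{equation}
\end{theorem}

\section{Coulomb bundles in the critical dimension}\label{sec:coulomb}
\subsection{Coulomb gauges and the elliptic estimate}
We first extend Theorem \ref{thm:uhl} to weak connections by the usual approximation.

\begin{lemma}[Coulomb gauges]\label{lem:gauge}
There is $R_0>0$ with the following property. Let $V\subset M$ be a geodesic ball of radius at most $R_0$, and let $A$ be of class $\cU^{k,p}$ near $\overline V$, with $\|F_A\|_{L^{n/2}(V)}<\varepsilon_0$. Then \eqref{eq:uhl} holds on $V$ for some $\rho\in W^{k,p}(V;G)$.
\end{lemma}

\begin{proof}
The equation and the three norms in \eqref{eq:uhl} are unchanged when the metric is multiplied by a constant. Take $R_0$ below the convexity radius, and so small that every such $V$, dilated to radius one in normal coordinates, has a metric allowed in Theorem \ref{thm:uhl}.

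Mollifying in these coordinates gives smooth forms $A_m$ on $\overline V$ with $A_m\to A$ in $L^n$ and $dA_m\to dA$ in $L^{n/2}$. Thus $F_{A_m}\to F_A$ in $L^{n/2}$. For large $m$, let $\rho_m$ be the gauge given by Theorem \ref{thm:uhl}, and put $B_m=A_m^{\rho_m}$. Then $B_m$ is bounded in $W^{1,n/2}$, and $\rho_m$ is bounded in $W^{1,n}$ by \eqref{eq:pointwise}. Along a subsequence they have weak limits $B$ and $\rho$ in these spaces, and $A_m$, $B_m$, $\rho_m$ converge a.e. So $\rho$ is $G$-valued, and $d\rho=\rho B-A\rho$ by (E). Hence $B=A^\rho$, and \eqref{eq:uhl} passes to the weak limit. If $k=2$, then $\rho B-A\rho\in W^{1,n/2}$, so $\rho\in W^{2,n/2}$.
\end{proof}

The next lemma contains all the remaining analysis.

\begin{lemma}[Compactness of transition maps]\label{lem:compact}
Let $\frac n2<r<n$ and put $\varepsilon_r=1/(4\max\{K_{n/2},K_r\})$. Let $U\subset M$ be any open set. Call a triple $(g,A,B)$, consisting of $g\in W^{1,n}(U;G)$ and two $\fg$-valued $1$-forms, \emph{admissible} if
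\[
B=A^g,\qquad d^*A=d^*B=0,\qquad \|A\|_{L^n(U)},\ \|B\|_{L^n(U)}\leq\varepsilon_r.
\]
\begin{itemize}
\item[(a)] If $(g,A,B)$ is admissible, then $g\in W^{2,r}_\loc(U)$. In particular, $g$ is continuous.
\item[(b)] If admissible triples $(g^\nu,A^\nu,B^\nu)$ converge a.e.\ in $U$, then $g^\nu$ converges in $W^{2,q}_\loc(U)$ for $\frac n2<q<r$, and hence locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $A$ and $B$ by zero to $M$ and put $a=|A|+|B|$. For an $\Mat$-valued $1$-form $\omega$, set
\[
b(\omega)=A\cdot\omega-\omega\cdot B,
\]
where the dot multiplies the matrices and contracts the form indices. Then $|b(\omega)|\leq a|\omega|$. Applying $d^*$ to \eqref{eq:first} gives $\Delta g=b(dg)$ as distributions in $U$. The product rule is valid here because, by density, the equations $d^*A=d^*B=0$ may be tested with compactly supported $W^{1,n}$ functions.

Fix $\chi\in C_c^\infty(U)$ and consider, on $M$,
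\begin{equation}\label{eq:f}
f:=\cL(\chi g)=\chi\,b(dg)-2\,d\chi\cdot dg+(\cL\chi)g.
\end{equation}
Since $|dg|\leq a\in L^n$, we have $f\in L^{n/2}(M)$, and $\chi g=\cL^{-1}f$ by (L). Substituting $\chi\,dg=d(\chi g)-g\,d\chi$ in the first term of \eqref{eq:f}, we get
\[
f=Tf+e,\qquad Tu:=b(d\cL^{-1}u),\qquad
e:=(\cL\chi)g-2\,d\chi\cdot dg-b(g\,d\chi).
\]
Using $|dg|\leq a$ again, $|e|\leq C(1+a)$ with $C$ independent of the triple. So $e$ is bounded in $L^n(M)$, and therefore in $L^r(M)$. By H\"older's inequality and \eqref{eq:resolvent},
\[
\|Tu\|_{L^s}\leq K_s\|a\|_{L^n}\|u\|_{L^s}\leq\tfrac12\|u\|_{L^s}
\qquad\text{for } s=\tfrac n2\text{ and } s=r.
\]
The case $s=n/2$ shows that $f=\sum_{m\geq0}T^me$ in $L^{n/2}$. The case $s=r$ shows that the same series converges in $L^r$, and
\begin{equation}\label{eq:bound}
\|f\|_{L^r(M)}\leq2\|e\|_{L^r(M)}\leq C(M,N,r,\chi).
\end{equation}
Thus $\chi g=\cL^{-1}f\in W^{2,r}(M)$, which proves (a).

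For (b), let $f^\nu=\cL(\chi g^\nu)$. By \eqref{eq:first} the forms $dg^\nu$ converge a.e., and then by \eqref{eq:f} so do the $f^\nu$. By \eqref{eq:bound} and (E), the $f^\nu$ converge in $L^q(M)$. Hence $\chi g^\nu=\cL^{-1}f^\nu$ converges in $W^{2,q}(M)\subset C^0(M)$.
\end{proof}

\subsection{Regularity and uniqueness of Coulomb bundles}
\begin{proposition}\label{prop:coulomb}
Every pair $(P,A)$ has a Coulomb representative. The transition maps of any Coulomb representative are in $W^{2,r}_\loc$ for $\frac n2<r<n$, and any two Coulomb representatives are $C^0$-equivalent.
\end{proposition}

\begin{proof}
Since $|F_A|^{n/2}$ is integrable, Lemma \ref{lem:gauge} applies on every ball of a sufficiently fine refinement. This gives existence. Now let $g$ be either a transition map of a Coulomb pair, or one of the maps of an equivalence between two Coulomb pairs. In both cases $g$ carries one coclosed $L^n$ form to another. On a small neighborhood of any point these two forms have $L^n$ norm at most $\varepsilon_r$, so Lemma \ref{lem:compact}(a) applies there.
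\end{proof}

\section{Topology of bundles in the critical dimension}\label{sec:topology}
\subsection{The topological class and an explicit isomorphism}
Proposition \ref{prop:coulomb} justifies the following definition, which is that of \cite{Sil}.

\begin{definition}\label{def:class}
The class $[P_A]_{W^{k,p}}$ is the $C^0$-equivalence class of the bundle of any Coulomb representative of $(P,A)$.
\end{definition}

The group $G$ is a compact submanifold of $\Mat$. So there is $\delta>0$ such that every $X\in\Mat$ with $\dist(X,G)<\delta$ has a unique nearest point $\Pi(X)\in G$, which depends smoothly on $X$. For $g,h\in G$, the map $X\mapsto gXh$ is an isometry of $\Mat$ preserving $G$. Therefore
\begin{equation}\label{eq:equivariant}
\Pi(gXh)=g\,\Pi(X)\,h.
\end{equation}

\begin{lemma}[Gluing by averaging]\label{lem:average}
Let $g_{ij}$ and $h_{ij}$ be continuous $G$-valued cocycles on a finite open cover $\{U_i\}$ of a manifold, and let $\{\psi_i\}$ be a subordinate smooth partition of unity. Given continuous maps $t_i:U_i\to\Mat$, put
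\[
S_i=\sum_l\psi_l\,g_{il}\,t_l\,h_{li}\qquad\text{on }U_i,
\]
the $l$-th term being zero outside $U_{il}$. If $\dist(S_i,G)<\delta$ on $U_i$ for all $i$, then the continuous maps $\sigma_i=\Pi(S_i)$ satisfy $h_{ij}=\sigma_i^{-1}g_{ij}\sigma_j$.

In particular, if $|g_{ij}-h_{ij}|<\delta$ on $U_{ij}$ for all $i,j$, the two cocycles are $C^0$-equivalent.
\end{lemma}

\begin{proof}
The cocycle identities give $S_i=g_{ij}S_jh_{ji}$ on $U_{ij}$. By \eqref{eq:equivariant}, $\sigma_i=g_{ij}\sigma_jh_{ji}$, which is the first claim. For the second, take $t_l=\one$ and note that $|S_i-\one|\leq\sum_l\psi_l|g_{il}-h_{il}|<\delta$.
\end{proof}

\subsection{Limits of sequences with equiintegrable curvature}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r$ with $q<r<n$.

\smallskip\noindent\textbf{Step 1: Coulomb gauges on a fixed cover.}
By equiintegrability, each point of $M$ is the center of a ball $V$ of radius at most $R_0$, with closure in some $W_\alpha$, such that
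\[
\|F_{A^\nu}\|_{L^{n/2}(V)}<\min\{\varepsilon_0,\varepsilon_r/C_0\}\qquad\text{for all }\nu.
\]
Choose finitely many of these balls $V_i$ so that the concentric balls $U_i$ of half the radius cover $M$. Lemma \ref{lem:gauge} gives Coulomb representatives $(\{V_i\},\{g^\nu_{ij}\},\{B^\nu_i\})$ with
\begin{equation}\label{eq:small}
\|B^\nu_i\|_{L^n(V_i)}+\|\nabla B^\nu_i\|_{L^{n/2}(V_i)}
\leq C_0\|F_{A^\nu}\|_{L^{n/2}(V_i)}\leq\varepsilon_r.
\end{equation}
So the triples $(g^\nu_{ij},B^\nu_i,B^\nu_j)$ are admissible on $V_{ij}$. The representatives in the statement are the restrictions to $\{U_i\}$.

\smallskip\noindent\textbf{Step 2: The limit.}
By \eqref{eq:small} and \eqref{eq:pointwise}, $B^\nu_i$ is bounded in $W^{1,n/2}(V_i)$ and $g^\nu_{ij}$ is bounded in $W^{1,n}(V_{ij})$. By Rellich's theorem we may pass to a subsequence along which, for all $i,j$,
\[
B^\nu_i\to A^\infty_i\ \text{ weakly in }W^{1,n/2}(V_i)\text{ and a.e.},\qquad
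g^\nu_{ij}\to g^\infty_{ij}\ \text{ a.e.\ in }V_{ij}.
\]
Since $\overline{U_{ij}}\subset V_{ij}$, Lemma \ref{lem:compact}(b) gives (ii).

The cocycle identities, the relations $dg^\nu_{ij}=g^\nu_{ij}B^\nu_j-B^\nu_ig^\nu_{ij}$ and the equations $d^*B^\nu_i=0$ pass to the limit. Also $W^{2,q}_\loc\subset W^{k,p}_\loc\cap C^0$ and $W^{1,n/2}\subset\cU^{k,p}$. Hence $P^\infty=(\{U_i\},\{g^\infty_{ij}\})$ is a $W^{k,p}\cap C^0$ bundle, and $A^\infty=\{A_i^\infty\}$ is a Coulomb $\cU^{k,p}$ connection on it.

The forms $B^\nu_i\wedge B^\nu_i$ are bounded in $L^{n/2}$ and converge a.e.\ to $A^\infty_i\wedge A^\infty_i$. By (E) they converge weakly in $L^{n/2}$. Together with $dB^\nu_i\rightharpoonup dA^\infty_i$, this gives (i).

\smallskip\noindent\textbf{Step 3: The topology.}
By (ii), for all large $\nu$ we have $|g^\nu_{ij}-g^\infty_{ij}|<\delta$ on every $U_{ij}$. By Lemma \ref{lem:average}, the bundle $(\{U_i\},\{g^\nu_{ij}\})$ is then $C^0$-equivalent to $P^\infty$. The pair $(P^\infty,A^\infty)$ is a Coulomb representative of itself, so (iii) follows from Definition \ref{def:class}.
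\end{proof}

\subsection{Independence of the cover and of the connection}
The proof above used Lemma \ref{lem:average} only with $t_i=\one$. Two other choices give Theorem \ref{thm:extra}.

\begin{proof}[Proof of Theorem \ref{thm:extra}]
(a) Fix finitely many convex geodesic balls $W_\alpha\Subset D_\alpha$ such that the $W_\alpha$ cover $M$. It suffices to show that every pair is equivalent to one defined on $\{W_\alpha\}$. By Proposition \ref{prop:coulomb}, we may start from a pair $(\{U_i\},\{g_{ij}\},\{A_i\})$ with $g_{ij}\in W^{2,r}_\loc\subset C^0$, where $\frac n2<r<n$.

A continuous bundle over a ball is trivial \cite[\S11]{Steenrod}. So, for fixed $\alpha$, there are continuous maps $u_i:U_i\cap D_\alpha\to G$ with $u_i=g_{ij}u_j$. Choose smooth maps $t_i:U_i\cap D_\alpha\to\Mat$ with $|t_i-u_i|<\delta$. We apply Lemma \ref{lem:average} on $D_\alpha$ with $h_{ij}=\one$, which is allowed because
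\[
|S_i-u_i|=\Big|\sum_l\psi_l\,g_{il}(t_l-u_l)\Big|<\delta.
\]
We obtain maps $\sigma^\alpha_i=\Pi(S_i)$ on $U_i\cap D_\alpha$ with $\sigma^\alpha_i=g_{ij}\sigma^\alpha_j$. They lie in $W^{2,r}_\loc\subset W^{k,p}_\loc$, since $S_i\in W^{2,r}_\loc$, $\Pi$ is smooth and $r>n/2$. The maps $(\sigma^\alpha_i)^{-1}\sigma^\beta_i$ and the forms $A_i^{\sigma^\alpha_i}$ do not depend on $i$. They therefore define a pair on $\{W_\alpha\}$, and the $\sigma^\alpha_i$ give an equivalence with the original pair.

\smallskip
(b) It suffices to show that two continuous bundles which are $W^{1,n}$-equivalent are $C^0$-equivalent. Let $g_{ij}$ and $h_{ij}$ be their cocycles on a common refinement $\{V_i\}$, with $\rho_i=g_{ij}\rho_jh_{ji}$ a.e.\ and $\rho_i\in W^{1,n}(V_i;G)$. Choose a cover by balls $U_i\Subset V_i$. For small $\tau>0$ and $x\in U_i$, let $t_i(x)$ be the mean of $\rho_i$ over the geodesic ball $\Ball_\tau(x)$. Then $t_i$ is continuous, and by the Poincar\'e and H\"older inequalities,
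\[
\dist(t_i(x),G)\leq\fint_{\Ball_\tau(x)}|\rho_i(y)-t_i(x)|\,dy
\leq C\|d\rho_i\|_{L^n(\Ball_\tau(x))}.
\]
For $x\in U_{il}$, averaging the relation $\rho_i=g_{il}\rho_lh_{li}$ gives
\[
|(g_{il}t_lh_{li}-t_i)(x)|
\leq\sup_{y\in\Ball_\tau(x)}\big(|g_{il}(x)-g_{il}(y)|+|h_{li}(x)-h_{li}(y)|\big).
\]
As $\tau\to0$, both right-hand sides tend to zero uniformly in $x$: the first because $|d\rho_i|^n$ is integrable, the second by uniform continuity near $\overline{U_{il}}$. Hence $\dist(S_i,G)<\delta$ for small $\tau$, and Lemma \ref{lem:average} applies.
\end{proof}

Finally, we recover the flatness criterion of \cite{Sil} by the compactness argument used there. The constant no longer depends on a cover. Recall that a bundle is \emph{flat} if it is $C^0$-equivalent to one with locally constant transition maps.

\begin{corollary}[Flatness criterion]
There is $\kappa=\kappa(M,G)>0$ such that $[P_A]_{W^{k,p}}$ is the class of a flat bundle for every pair $(P,A)$ with $\int_M|F_A|^{n/2}\leq\kappa$. If such a $P$ is continuous, then $P$ itself is flat.
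\end{corollary}

\begin{proof}
Otherwise there are pairs $(P^\nu,A^\nu)$ with nonflat classes and $|F_{A^\nu}|^{n/2}\to0$ in $L^1(M)$. These densities are equiintegrable. By the proof of Theorem \ref{thm:extra}(a), we may assume that the pairs are defined on one cover, so Theorem \ref{thm:main} applies. By \eqref{eq:small} we have $A^\infty_i=0$, and then $dg^\infty_{ij}=0$ by \eqref{eq:first}. So $P^\infty$ is flat, contradicting (iii). The last assertion follows from Theorem \ref{thm:extra}(b).
\end{proof}

\end{document}
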